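# Monotone elliptic systems with an interface: existence without doubling, potentials, or regularity in $x$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bathory, Bulíček and Souček proved existence for monotone elliptic systems with a nonlinear interface condition in Musielak–Orlicz spaces, assuming either a $\Delta_2$ or $\nabla_2$ condition or the existence of a potential. We remove these assumptions and add none in their place. The result follows from an existence theorem for maximal monotone graphs which involves no $N$-function, and which also covers the ordinary Dirichlet problem. Under strict monotonicity we obtain uniqueness and continuous dependence in a class that is independent of the data. Two examples show that, in this generality, the energy identity can fail for every weak solution and the previously used uniqueness class is too large.

## 1. Introduction

The paper [1] studies the system

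$$
\begin{aligned}
-\operatorname{div}h(x,\nabla\phi)&=0 &&\text{in }\Omega, & h(x,\nabla\phi)\cdot n&=b(x,[\phi]) &&\text{on }\Gamma,\\
h(x,\nabla\phi)\cdot n&=j_0\cdot n &&\text{on }\Gamma_N, & \phi&=\phi_0 &&\text{on }\Gamma_D.
\end{aligned}\tag{1}
$$

The unknown $\phi:\Omega\to\mathbb R^N$ has a jump $[\phi]$ across an inner interface $\Gamma$. The maps $h$ and $b$ are monotone. Their growth and coercivity are described by anisotropic $N$-functions $\Phi(x,\cdot)$ and $\Psi(x,\cdot)$, as in (A2) below.

### Known results

The existence theorems that I know for such systems, with or without an interface, require one of three further hypotheses.

* **Doubling, $(\Delta)$.** The $N$-functions, or else their conjugates, satisfy the $\Delta_2$ condition. See Bulíček, Gwiazda, Kalousek and Świerczewska-Gwiazda [2] for the Dirichlet problem, and [1, Theorems 3.1(i), 3.3(i)] for (1).
* **A potential, $(\Pi)$ or $(\Pi)^*$.** The nonlinearities, or their inverses, are gradients of convex functions [1, Theorems 3.1(ii), 3.3(ii)]. See also Koch and Kristensen [3] on Euler–Lagrange systems without growth assumptions.
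* **Regularity in $x$.** The $N$-function is independent of $x$ (Gossez [4]), is log-Hölder continuous (Gwiazda, Skrzypczak and Zatorska-Goldstein [5]), or satisfies a balance condition (Chlebicka, Karppinen and Li [6]). The monograph [7] develops this theory.

The first and third hypotheses allow the limit equation to be tested with the solution. This gives the energy identity on which Minty's method relies.

### What is new

1. Existence holds without any of these hypotheses, for both the primal and the dual formulation in [1] (Theorem 2).
2. No $N$-function is needed, and the constitutive laws may be multivalued (Theorem 1).
3. There is a class of solutions, independent of the data, in which existence and a stability inequality hold. Under strict monotonicity this gives uniqueness and, in the setting of [1], continuous dependence (Theorems 1 and 2).
4. Without $(\Delta)$, the energy identity can fail for every weak solution, and uniqueness in the class of [1] can fail (Theorem 3).

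We do not pass to the limit in approximate solutions. We first extend the linear constraints, "$\xi$ is a gradient and $\sigma$ is divergence free", to a maximal dissipative set. We then solve a convex relaxation of the problem and use maximality to show that the relaxation gap is zero.

The tools are Fitzpatrick's function [8] and its conjugate [9], and an $L^1$ version of the Debrunner–Flor lemma [10]. The use of maximality is modelled on the proof of Minty's theorem in [11, Ch. II]. The examples modify Zhikov's checkerboard construction [12].

## 2. Statements

### Geometry

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, cut by $\Gamma$ into Lipschitz domains $\Omega_1,\Omega_2$. Assume that $\Gamma_D\subset\partial\Omega$ meets each $\partial\Omega_i$ in a set of positive surface measure. Put

$$\mathcal W=\{\varphi\in W^{1,1}(\Omega\setminus\Gamma;\mathbb R^N):\ \varphi=0\text{ on }\Gamma_D\}.$$

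The jump $[\varphi]$ is the trace from $\Omega_2$ minus the trace from $\Omega_1$. We also allow $\Gamma=\emptyset$, with $\Omega$ any bounded open set and $\mathcal W=W^{1,1}_0(\Omega;\mathbb R^N)$.

Let $S$ be the disjoint union of the *bulk* $\Omega\setminus\Gamma$, with Lebesgue measure, and $\Gamma$, with surface measure. A *field* is a measurable map on $S$ with values in $\mathbb R^{d\times N}$ in the bulk and in $\mathbb R^N$ on $\Gamma$. Integrals and Lebesgue spaces are over $S$ unless indicated otherwise.

Let $D\varphi$ be the field equal to $\nabla\varphi$ in the bulk and to $[\varphi]$ on $\Gamma$. By the Poincaré and trace inequalities, $\|D\varphi\|_{L^1}$ is an equivalent norm on $\mathcal W$. In particular, $D\mathcal W$ is closed in $L^1$.

### The constitutive law

For a.e. $x\in S$, let $\mathcal A(x)$ be a set of pairs $(\xi,\sigma)$. The symbols $k,k_R$ always denote nonnegative functions in $L^1$. We assume the following.

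**(G1)** $\mathcal A(x)$ is a maximal monotone graph containing $(0,0)$, and is measurable in $x$.

Measurability is meant as follows. By Minty's theorem, for each $y$ there is a unique $a(x,y)=(\xi,\sigma)\in\mathcal A(x)$ with $\xi+\sigma=y$, and it depends continuously on $y$. We require $a(\cdot,y)$ to be measurable.

**(G2)** For each $R>0$ there is $k_R$ such that
$$R(|\xi|+|\sigma|)\le \xi\cdot\sigma+k_R(x)\qquad\text{for all }(\xi,\sigma)\in\mathcal A(x).$$

**(G3)** There are $\Lambda\ge1$ and $k$ such that, for all $(\xi,\sigma),(\xi',\sigma')\in\mathcal A(x)$,
$$(\xi-\xi')\cdot(\sigma-\sigma')\le\Lambda(\xi\cdot\sigma+\xi'\cdot\sigma')+k(x).$$

For problem (1), $\mathcal A(x)$ is the graph of $h(x,\cdot)$ in the bulk and of $b(x,\cdot)$ on $\Gamma$. Condition (G1) holds for the graph of any monotone Carathéodory map vanishing at zero, and for the inverse of such a graph. Condition (G3) is a weak symmetry condition. It holds with $\Lambda=2$ for every odd graph, since then $(\xi+\xi')\cdot(\sigma+\sigma')\ge0$.

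### Data and solutions

Let $\mathcal E_1$ be the set of fields $v\in L^1$ such that for every $t\in\mathbb R$ there is $k$ with
$$t\,\sigma\cdot v(x)\le\xi\cdot\sigma+k(x)\qquad\text{for all }(\xi,\sigma)\in\mathcal A(x).$$
Define the set $\mathcal E_2$ of fields $\tau$ in the same way, with $t\,\xi\cdot\tau(x)$ on the left. These are linear spaces, and they contain $L^\infty$ by (G2). Put

$$V=D\mathcal W\cap\mathcal E_1,\qquad Y=\Big\{\tau\in\mathcal E_2:\int\tau\cdot v=0\ \text{ for all }v\in V\Big\}.$$

The integrals exist by Lemma 5 below.

A *datum* is a pair $(\phi_0,\sigma_0)$ with $\phi_0\in W^{1,1}(\Omega\setminus\Gamma;\mathbb R^N)$, $D\phi_0\in\mathcal E_1$ and $\sigma_0\in\mathcal E_2$. For (1), take $\sigma_0=j_0$ in the bulk and $\sigma_0=0$ on $\Gamma$.

A *solution* is a pair $\phi\in\phi_0+\mathcal W$, $\sigma\in L^1$, with $\sigma\cdot D\phi\in L^1$, such that

$$(D\phi(x),\sigma(x))\in\mathcal A(x)\quad\text{a.e.},\tag{2}$$

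$$\int(\sigma-\sigma_0)\cdot v=0\quad(v\in V),\qquad \int D(\phi-\phi_0)\cdot\tau=0\quad(\tau\in Y),\tag{3}$$

$$\int(\sigma-\sigma_0)\cdot D(\phi-\phi_0)\le0,\tag{4}$$

with all integrals absolutely convergent. Given a set $\mathcal M$ of pairs of fields, a solution is an *$\mathcal M$-solution* if $(D(\phi-\phi_0),\sigma-\sigma_0)\in\mathcal M$.

**Theorem 1.** *Assume (G1)–(G3). Then every datum has a solution.*

*Moreover, there is a set $\mathcal M$, independent of the data, such that every datum has an $\mathcal M$-solution, and any two $\mathcal M$-solutions, with data $(\phi_0,\sigma_0)$ and $(\phi_0',\sigma_0')$, satisfy*

$$\int\big((\sigma-\sigma')-(\sigma_0-\sigma_0')\big)\cdot D\big((\phi-\phi')-(\phi_0-\phi_0')\big)\le0.\tag{5}$$

*If, on the bulk graphs, $(\xi-\xi')\cdot(\sigma-\sigma')=0$ implies $\xi=\xi'$, then $\phi$ is unique among $\mathcal M$-solutions with a given datum. If it implies $\sigma=\sigma'$, then the bulk flux is unique.*

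**A case with no growth condition.** Let $h$ and $b$ be Carathéodory, monotone and odd. Suppose that, uniformly in $x$, they are bounded on bounded sets and coercive, in the sense that $h(x,\xi)\cdot\xi/|\xi|\to\infty$ as $|\xi|\to\infty$, and likewise for $b$. Monotonicity between $\xi$ and $Rh(x,\xi)/|h(x,\xi)|$ gives
$$R|h(x,\xi)|\le h(x,\xi)\cdot\xi+C_R(1+|\xi|).$$
Together with coercivity this gives (G2), so Theorem 1 applies.

An example is $h=|\xi|^{p-2}\xi+B(x)\xi$, where $1<p<2$ and $B\not\equiv0$ is a bounded measurable skew-symmetric operator. This law satisfies (A2) below for no $N$-function. Indeed, (A2) would give $\Phi\lesssim1+|\xi|^p$, and hence $|h|^{p'}\lesssim 1+\Phi^*(h)\lesssim1+|\xi|^p$. This is false along any ray on which $B(x)\xi\ne0$.

### The setting of [1]

Let $\Theta$ equal $\Phi$ in the bulk and $\Psi$ on $\Gamma$. It is an $N$-function: it is Carathéodory, nonnegative, even and convex in $\xi$, and $\Theta(x,\xi)/|\xi|$ tends to $0$ at zero and to $\infty$ at infinity. As is implicit in [1, §2.1], we assume that $\Theta(\cdot,\xi)$ and $\Theta^*(\cdot,\xi)$ are integrable for each fixed $\xi$.

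Let $L^\Theta$ be the Musielak–Orlicz space with the Luxemburg norm, and let $E^\Theta$ be the closure of $L^\infty$ in it. We use Hölder's inequality and three standard facts, for both $\Theta$ and $\Theta^*$ (see [1, §2.1], [7]):

* $E^\Theta=\{v:\int\Theta(x,tv)<\infty\text{ for all }t\}$;
* $E^\Theta$ is separable;
* $(E^\Theta)^*=L^{\Theta^*}$, with equivalent norms.

The structural assumption of [1] is the following, with $k$ constant there.

**(A2)** For some $\alpha\in(0,1]$ and some $k$,
$$\xi\cdot\sigma\ge\alpha\big(\Theta(x,\xi)+\Theta^*(x,\sigma)\big)-k(x)\qquad\text{for all }(\xi,\sigma)\in\mathcal A(x).$$

Following [1], let $BP$ be the set of $\varphi\in\mathcal W$ for which $D\varphi$ is the weak* limit in $L^\Theta$ of a sequence in $V$. Let $BX$ be the set of weak* limits in $L^{\Theta^*}$ of sequences in $Y$.

**Theorem 2.** *Assume (G1) and (A2).*

1. *Conditions (G2) and (G3) hold, $\mathcal E_1=E^\Theta$, and $\mathcal E_2=E^{\Theta^*}$. Thus Theorem 1 applies. Every solution satisfies $\int\Theta(x,D\phi)+\Theta^*(x,\sigma)<\infty$.*
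2. *The set $\mathcal M$ can be chosen so that all $\mathcal M$-solutions have $\phi\in\phi_0+BP$. Alternatively, it can be chosen so that they all have $\sigma\in\sigma_0+BX$.*
3. *Suppose $\mathcal A$ is given by Carathéodory maps $h,b$, with $h$ strictly monotone. Then the $\mathcal M$-solution is unique. If $\phi_0^n\to\phi_0$ in $W^{1,1}(\Omega\setminus\Gamma)$ and $(D\phi_0^n,\sigma_0^n)\to(D\phi_0,\sigma_0)$ in $E^\Theta\times E^{\Theta^*}$, then the $\mathcal M$-solutions converge in $W^{1,1}(\Omega\setminus\Gamma)\times L^1$.*

In the notation of [1], $V=D(EP)$, the annihilator $V^\perp\subset L^{\Theta^*}$ is $X$, and $Y=EX$. The $\Gamma$-component of an element of $V^\perp$ is the normal trace of its bulk component, as one sees by testing with $\zeta1_{\Omega_1}$ for compactly supported Lipschitz $\zeta$.

The two identities in (3) are therefore the primal and dual weak formulations [1, Definitions 2.1, 2.3]. Adding (4) gives the variational weak solutions of [1, Definitions 2.2, 2.4]. **So the existence statements of [1, Theorems 3.1 and 3.3], including membership of $\phi_0+BP$ and of $j_0+BX$ respectively, hold with $(\Delta)$, $(\Pi)$ and $(\Pi)^*$ deleted.**

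Under $(\Delta)$, [1] also obtains equality in (4) and uniqueness in $\phi_0+BP$. Neither holds in general. A *weak solution* in the sense of [1] is a $\phi\in\phi_0+\mathcal W$ with $D\phi\in L^\Theta$ whose flux belongs to $\sigma_0+V^\perp$.

**Theorem 3.** *There are two problems of the form (1), with $d=2$, $N=1$, $j_0=0$, affine $\phi_0$, $b(z)=z$, and $h=\nabla_\xi\Phi$ for a strictly convex $N$-function satisfying*
$$c|\xi|^{3/2}-C\le\Phi(x,\xi)\le C(1+|\xi|^3),$$
*with the following properties.*

1. *The first has exactly one weak solution. It lies in $\phi_0+BP$, and the inequality (4) is strict.*
2. *The second has two distinct solutions of (2)–(4) in $\phi_0+BP$.*

In particular, the uniqueness assertion of [1, Theorem 3.1], which is proved there under $(\Delta)$, does not extend to the case $(\Pi)$.

## 3. An abstract existence theorem

This section uses only (G1)–(G3) and the finiteness of the measure on $S$. We usually suppress $x$.

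For $z=(\xi,\sigma)$ and $z'=(\xi',\sigma')$, write
$$q(z)=\xi\cdot\sigma,\qquad\langle z,z'\rangle=\xi\cdot\sigma'+\xi'\cdot\sigma.$$
Then $q(z-z')=q(z)-\langle z,z'\rangle+q(z')$ and $\langle z,z\rangle=2q(z)$. Since $0\in\mathcal A$, we have $q\ge0$ on $\mathcal A$. Define the Fitzpatrick function and its conjugate by
$$F(l)=\sup_{a\in\mathcal A}\big(\langle a,l\rangle-q(a)\big),\qquad P(z)=\sup_l\big(\langle z,l\rangle-F(l)\big).$$

The function $F$ is convex, $F\ge0$ and $F(0)=0$. By (G2), $F(l)\le k_R$ for $|l|\le R$, so $F$ is finite and continuous in $l$. The function $P$ is convex and lower semicontinuous, with values in $[0,\infty]$.

The two suprema can be restricted to $a=a(x,y)$ with rational $y$, and to rational $l$, respectively. Hence $F$ and $P$ are jointly measurable. By definition,

$$\langle z,l\rangle\le P(z)+F(l).\tag{6}$$

**Lemma 4.** *For a.e. $x$ and all $z$:*

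1. *$q(z)\le F(z)\le P(z)$, and $P(z)=q(z)$ if and only if $z\in\mathcal A$;*
2. *$R|z|\le P(z)+k_R$ for all $R\in\mathbb N$;*
3. *$|q(z)|\le\Lambda P(z)+k$.*

*Proof.* (1) We have $F(z)-q(z)=\sup_{a\in\mathcal A}(-q(z-a))$. This is zero for $z\in\mathcal A$ by monotonicity, and positive otherwise by maximality. Restricting the supremum defining $P$ to $l\in\mathcal A$ gives $P\ge F$. If $z\in\mathcal A$, then $\langle z,l\rangle-F(l)\le q(z)$ for all $l$, so $P(z)\le q(z)$.

(2) Take the supremum over $|l|\le R$ in (6).

(3) For $a,a'\in\mathcal A$, (G3) gives
$$-\langle a,a'\rangle\le q(a-a')\le\Lambda\big(q(a)+q(a')\big)+k.$$
Thus $F(-a'/\Lambda)\le q(a')+k/\Lambda$. By (6),
$$\langle a',-z/\Lambda\rangle-q(a')\le P(z)+k/\Lambda\qquad(a'\in\mathcal A),$$
so $F(-z/\Lambda)\le P(z)+k/\Lambda$. Applying (6) again,
$$-2q(z)/\Lambda=\langle z,-z/\Lambda\rangle\le2P(z)+k/\Lambda.$$
Together with $q\le P$, this proves (3). ∎

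From now on $z,l,e$ denote pairs of fields. Put
$$Q(l)=\int q(l),\qquad\mathcal E=\mathcal E_1\times\mathcal E_2,\qquad\mathcal D=\Big\{z\in L^1:\int P(z)<\infty\Big\}.$$

Call $l\in L^1$ **tame** if $q(l)\in L^1$ and $F(tl)\in L^1$ for all $0<t<1$. Call a set $\mathcal L$ of tame pairs **dissipative** if
$$q(l-l')\in L^1\quad\text{and}\quad Q(l-l')\le0\qquad\text{for all }l,l'\in\mathcal L.$$

**Lemma 5.**

1. *Every $z\in\mathcal D$ is tame.*
2. *If $e\in\mathcal E$, then $q(e)\in L^1$ and $F(te)\in L^1$ for all $t\in\mathbb R$.*
3. *If $l$ is tame and $e\in\mathcal E$, then $\langle l,e\rangle\in L^1$ and $l+e$ is tame.*

*Proof.* (1) Use Lemma 4(3) and $0\le F(tz)\le tF(z)\le P(z)$.

(2) Let $e=(v,\tau)$. By the definition of $\mathcal E$, the functions $F(tv,0)$ and $F(0,t\tau)$ are integrable for all $t$. Convexity gives $F(sv,t\tau)\in L^1$ for all $s,t$. Finally, $\pm v\cdot\tau\le F(\pm v,\tau)$.

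(3) For $0<t<s<1$, convexity gives
$$F(t(l\pm e))\le sF\big(\tfrac tsl\big)+(1-s)F\big(\pm\tfrac t{1-s}e\big)\in L^1.$$
Also,
$$\pm\langle l,e\rangle=q(l\pm e)-q(l)-q(e)\le4F\big(\tfrac12(l\pm e)\big)-q(l)-q(e).$$
Hence $\langle l,e\rangle$ and $q(l+e)$ are integrable. ∎

Let $l$ be tame. By (6), for every $\varepsilon>0$,

$$(1+\varepsilon)P(z)-\langle z,l\rangle\ge-(1+\varepsilon)F\big(l/(1+\varepsilon)\big)\in L^1.\tag{7}$$

We can therefore define a convex functional $J_l:\mathcal D\to(-\infty,\infty]$ by

$$J_l(z)=\int\big(P(z)-\langle z,l\rangle+q(l)\big)=\int\big(P(z)-q(z)+q(z-l)\big).\tag{8}$$

**Proposition 6.** *Let $\mathcal L$ be a dissipative set containing some $e\in\mathcal E$. Then there is $z\in\mathcal D$ with $J_l(z)\le0$ for all $l\in\mathcal L$.*

*Proof.* **Step 1: finitely many inequalities.** Let $l_1,\dots,l_n\in\mathcal L$ and $\delta>0$. We claim that some $z\in\mathcal D$ has $J_{l_i}(z)<\delta$ for all $i$.

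Suppose not. The set
$$\{y\in\mathbb R^n:\ \text{some }z\in\mathcal D\text{ has }J_{l_i}(z)\le y_i\text{ for all }i\}$$
is convex, is nonempty (take $z=0$), and is disjoint from $(-\infty,\delta)^n$. Separating these two sets gives weights $\theta_i\ge0$ with $\sum\theta_i=1$ such that

$$\sum_i\theta_iJ_{l_i}(z)\ge\delta\quad\text{whenever }z\in\mathcal D\text{ and all }J_{l_i}(z)\text{ are finite}.\tag{9}$$

Put $\bar l=\sum\theta_il_i=(v,\tau)$. Since $q$ is a quadratic form,
$$\sum_i\theta_iq(l_i)=q(\bar l)+\tfrac12\sum_{i,j}\theta_i\theta_j\,q(l_i-l_j).$$
Dissipativity gives $q(\bar l)\in L^1$ and $\sum\theta_iQ(l_i)\le Q(\bar l)$.

Let $a(x)=a(x,v(x)+\tau(x))=(\xi(x),\sigma(x))$. This is a measurable selection of $\mathcal A$. Since $\xi+\sigma=v+\tau$,
$$q(a-\bar l)=-|\xi-v|^2\le0.$$
The truncation $z_R=a1_{\{|a|\le R\}}$ is a bounded selection of $\mathcal A$, because $0\in\mathcal A$. Hence $P(z_R)=q(z_R)$, and all $J_{l_i}(z_R)$ are finite. But
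$$\sum_i\theta_iJ_{l_i}(z_R)\le\int q(z_R-\bar l)\le\int_{\{|a|>R\}}q(\bar l)\longrightarrow0\qquad(R\to\infty).$$
This contradicts (9) and proves the claim.

**Step 2: compactness.** Since $\langle z,e\rangle\le\frac12P(z)+\frac12F(2e)$, we have

$$\int P(z)\le2J_e(z)+\int F(2e)-2Q(e)\qquad(z\in\mathcal D).\tag{10}$$

So there is a constant $c$ such that $J_e(z)\le1$ implies
$$z\in\mathcal K:=\Big\{z\in L^1:\int P(z)\le c\Big\}.$$
The set $\mathcal K$ is convex, and it is closed in $L^1$ by Fatou's lemma. By Lemma 4(2) it is bounded and uniformly integrable. By the Dunford–Pettis theorem it is weakly compact.

For $l\in\mathcal L$ and $0<\delta\le1$, consider the convex set
$$\mathcal K_{l,\delta}=\{z\in\mathcal K:J_l(z)\le\delta\}.$$
Suppose $z_n\in\mathcal K_{l,\delta}$ and $z_n\to z$ in $L^1$ and almost everywhere. By (7) and Fatou's lemma, for every $\varepsilon>0$,
$$J_l(z)\le J_l(z)+\varepsilon\int P(z)\le\liminf_n\Big(J_l(z_n)+\varepsilon\int P(z_n)\Big)\le\delta+\varepsilon c.$$
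Hence $\mathcal K_{l,\delta}$ is norm closed, and so weakly closed.

Step 1, with $e$ included among the $l_i$, shows that the sets $\mathcal K_{l,\delta}$ have the finite intersection property. They therefore have a common point, which is the required $z$. ∎

By Zorn's lemma, every dissipative set is contained in one that is maximal under inclusion.

**Theorem 7.** *Let $\mathcal M$ be a maximal dissipative set containing $0$. For every $e\in\mathcal E$ there is $z\in\mathcal D$ such that $z-e\in\mathcal M$ and $z(x)\in\mathcal A(x)$ a.e.*

*Proof.* By Lemma 5(3), $e+\mathcal M$ is dissipative, and it contains $e$. Let $z\in\mathcal D$ be given by Proposition 6 for this set. By Lemma 4, the number
$$g=\int\big(P(z)-q(z)\big)$$
is finite and nonnegative.

For every $m\in\mathcal M$, the value $J_{e+m}(z)$ is finite and nonpositive. By (8), $q(z-e-m)$ is integrable and

$$g+Q(z-e-m)\le0.\tag{11}$$

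The pair $z-e$ is tame by Lemma 5. Thus (11) shows that $\mathcal M\cup\{z-e\}$ is dissipative. By maximality, $z-e\in\mathcal M$.

We may now take $m=z-e$ in (11), which gives $g=0$. Hence $P(z)=q(z)$ a.e., and Lemma 4(1) gives $z\in\mathcal A$ a.e. ∎

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

The linear space $V\times Y$ consists of tame pairs, and $Q$ vanishes on it. It is therefore dissipative. Let $\mathcal M$ be **any** maximal dissipative set containing $V\times Y$.

Let $m=(\eta,\rho)\in\mathcal M$. For $l\in V\times Y$ and $t\in\mathbb R$,
$$0\ge Q(m-tl)=Q(m)-t\int\langle m,l\rangle,$$
where the integral exists by Lemma 5(3). Consequently,

$$Q(m)\le0,\qquad\int\rho\cdot v=0\quad(v\in V),\qquad\int\eta\cdot\tau=0\quad(\tau\in Y).\tag{12}$$

Every bounded field annihilating $V$ belongs to $Y$. By the Hahn–Banach theorem, $\eta$ lies in the $L^1$-closure of $V$. Since $D\mathcal W$ is closed, $\eta=D\varphi$ for some $\varphi\in\mathcal W$.

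Given a datum, apply Theorem 7 with $e=(D\phi_0,\sigma_0)$. Write $z-e=(D\varphi,\rho)$, and put $\phi=\phi_0+\varphi$ and $\sigma=\sigma_0+\rho$. Then $\sigma\cdot D\phi=q(z)\in L^1$ and (2) holds. Relations (3) and (4) follow from (12).

Inequality (5) is the dissipativity of $\mathcal M$. For equal data its integrand is nonnegative, so it vanishes a.e. The uniqueness statements follow, using the Poincaré inequality for $\phi-\phi'$. ∎

### A criterion for weak* approximation

**Lemma 8.** *Let $U\subset E^\Theta$ be a linear subspace with annihilator $U^\perp\subset L^{\Theta^*}$. Suppose $\eta\in L^\Theta$ satisfies*
$$\Big|\int\eta\cdot\rho\Big|\le C\operatorname{dist}(\rho,E^{\Theta^*})\qquad\text{for all }\rho\in U^\perp.$$
*Then $\eta$ is the weak\* limit of a sequence in $U$.*

*Proof.* For $\tau\in E^{\Theta^*}$ and $\rho\in U^\perp$, the hypothesis and Hölder's inequality give
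$$\Big|\int\eta\cdot\tau\Big|\le\Big|\int\eta\cdot(\tau-\rho)\Big|+\Big|\int\eta\cdot\rho\Big|\le C'\|\tau-\rho\|_{\Theta^*}.$$
Choose $\rho$ so that $\tau-\rho$ represents a norm-preserving extension of $\tau|_U$ to $E^\Theta$. Then, for some $R$ independent of $\tau$,
$$\int\eta\cdot\tau\le\sup\Big\{\int v\cdot\tau:\ v\in U,\ \|v\|_\Theta\le R\Big\}.$$
By separation, $\eta$ lies in the weak* closure of this ball of $U$. Since $E^{\Theta^*}$ is separable, the weak* topology is metrizable on bounded sets. ∎

### Proof of Theorem 2

**(1)** Young's inequality and (A2) give

$$F(v,\tau)\le\alpha\Theta(v/\alpha)+\alpha\Theta^*(\tau/\alpha)+k.\tag{13}$$

By convexity, the supremum of the right side over $|v|,|\tau|\le R$ is at most the sum of its values at the vertices of a cube. That sum is integrable, which proves (G2). Estimate (13) also gives $E^\Theta\subset\mathcal E_1$ and $E^{\Theta^*}\subset\mathcal E_2$.

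Since $\Theta$ is even, any two points of $\mathcal A$ satisfy
$$-\xi\cdot\sigma'-\xi'\cdot\sigma\le\Theta(\xi)+\Theta^*(\sigma')+\Theta(\xi')+\Theta^*(\sigma)\le\alpha^{-1}(\xi\cdot\sigma+\xi'\cdot\sigma'+2k).$$
This proves (G3).

A coercive maximal monotone operator is onto [11, Ch. II]. By (G2) this applies to both $\mathcal A(x)$ and its inverse. Given $v$, we can thus choose $\sigma$ with $(v,\sigma)\in\mathcal A$, and then
$$F(2v,0)\ge v\cdot\sigma\ge\alpha\Theta(v)-k.$$
Hence $\mathcal E_1\subset E^\Theta$. By symmetry, $\mathcal E_2\subset E^{\Theta^*}$. The last assertion of (1) follows from (A2) and $\sigma\cdot D\phi\in L^1$.

**(2)** Put
$$Z=\{\rho\in V^\perp:\operatorname{dist}(\rho,E^{\Theta^*})<\alpha\}.$$
By (13), the pair $(0,\rho)$ is tame whenever $\|\rho\|_{\Theta^*}<\alpha$. By Lemma 5(3), every element of $V\times Z$ is tame. This set is dissipative because $Z\subset V^\perp$, and it contains $V\times Y$. Choose a maximal dissipative set $\mathcal M\supset V\times Z$.

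For an $\mathcal M$-solution, let $\eta=D(\phi-\phi_0)\in L^\Theta$ and $m=(\eta,\sigma-\sigma_0)$. For $\rho\in Z$, the inequalities $Q(m\pm(0,\rho))\le0$ give $|\int\eta\cdot\rho|\le|Q(m)|$. By scaling,
$$\Big|\int\eta\cdot\rho\Big|\le\alpha^{-1}|Q(m)|\operatorname{dist}(\rho,E^{\Theta^*})\qquad(\rho\in V^\perp).$$
Lemma 8 gives $\phi-\phi_0\in BP$.

For the alternative, start from the set
$$\{v\in Y^\perp\subset L^\Theta:\operatorname{dist}(v,E^\Theta)<\alpha\}\times Y,$$
which also contains $V\times Y$, and exchange the roles of the two components.

**(3)** Uniqueness follows from Theorem 1. Write $z_n=(D\phi^n,\sigma^n)$ and $e_n=(D\phi_0^n,\sigma_0^n)$, and let $z,e$ correspond to the limit datum.

By (4), $J_{e_n}(z_n)\le0$. By (13), convexity and the norm convergence $e_n\to e$, the integrals $\int F(2e_n)$ are bounded. So (10) bounds $\int P(z_n)=Q(z_n)$. The sequence $z_n$ is therefore uniformly integrable by Lemma 4(2), and bounded in $L^\Theta\times L^{\Theta^*}$ by (A2). From (5) and Hölder's inequality,
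$$0\le Q(z_n-z)\le\int\langle z_n-z,e_n-e\rangle-Q(e_n-e)\longrightarrow0.$$

For fixed $x$ and $\xi$, the function $\xi'\mapsto(h(x,\xi')-h(x,\xi))\cdot(\xi'-\xi)$ is nondecreasing along rays from $\xi$. It has a positive minimum on every sphere centred at $\xi$. It follows that $\nabla\phi^n\to\nabla\phi$ in measure, and then in $L^1(\Omega)$ by Vitali's theorem.

The Poincaré and trace inequalities give $\phi^n\to\phi$ in $W^{1,1}(\Omega\setminus\Gamma)$ and $[\phi^n]\to[\phi]$ in $L^1(\Gamma)$. Since $h$ and $b$ are Carathéodory, $\sigma^n\to\sigma$ in measure. Vitali's theorem gives convergence in $L^1$. ∎

## 5. Proof of Theorem 3

### The construction

Let $\Omega=(-1,1)\times(-1,2)$, $\Gamma=(-1,1)\times\{1\}$ and $\Omega_1=(-1,1)^2$. Let $\Gamma_D$ consist of the top and bottom sides of $\Omega$. Take
$$\phi_0=(8x_2+2)/3,\qquad\sigma_0=0,\qquad\Theta=\tfrac12|\xi|^2\ \text{ on }\Omega_2\cup\Gamma.$$

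In $\Omega_1$ put
$$r=\max(|x_1|,|x_2|),\qquad\omega=1+\sqrt r,\qquad\lambda=\omega/r,\qquad u=\lambda x_2,\qquad w=\lambda x_1.$$
The functions $u,w$ are bounded and have gradients of size $O(1/r)$, so they belong to $W^{1,1}(\Omega_1)$.

Let $T_1$ and $T_2$ be the parts of $\Omega_1$ where $|x_2|<|x_1|$ and $|x_1|<|x_2|$, respectively. Write $\nabla^\perp=(-\partial_2,\partial_1)$. Since $|r\lambda'(r)|\le\lambda$, there is a measurable $\beta$ with $|\beta|\le1$ such that

$$
\begin{aligned}
\nabla u&=\lambda(\beta,1),&\nabla^\perp w&=(0,\omega')&&\text{in }T_1,\\
\nabla u&=(0,\omega'),&\nabla^\perp w&=\lambda(\beta,1)&&\text{in }T_2,
\end{aligned}\tag{14}
$$

where $\omega'=1/(2\sqrt r)$.

Fix $K\in\{1,2\}$ and define
$$\gamma(x,t)=\frac{|t|^{3/2}}{3\sqrt\omega}+\frac12(|t|-K\lambda)_+^2,\qquad G(x,\xi)=\gamma(x,\xi_1-\beta\xi_2)+\gamma(x,\xi_2).$$
Set $\Theta=G$ in $T_1$ and $\Theta=G^*$ in $T_2$. Let $\mathcal A$ be the graph of $\nabla_\xi\Theta$.

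The function $G(x,\cdot)$ is even, $C^1$, strictly convex and superlinear, and hence so is $G^*(x,\cdot)$. We have
$$c|\xi|^{3/2}\le G\le C(|\xi|^{3/2}+|\xi|^2).$$
Thus $\Theta$ is an $N$-function with the bounds stated in Theorem 3. Condition (A2) holds as an equality, with $\alpha=1$ and $k=0$.

Outside any neighbourhood of the origin, $\Theta$ and $\Theta^*$ are comparable to $|\xi|^2$ for large $|\xi|$. There both Musielak–Orlicz spaces equal $L^2$.

For $|\xi|\le1/(2r)$ we have $G\le Cr^{-3/2}$. This gives the first of the bounds

$$G^*(x,\xi)\ge\frac{|\xi|}{2r}-Cr^{-3/2},\qquad G(x,\xi)\ge\tfrac12(|\xi_2|-K\lambda)_+^2,\tag{15}$$

and the second is immediate. Note that $r^{-3/2}\in L^1(\Omega_1)$.

### Integration by parts with a defect at the origin

Let $\widetilde X$ be the space of $\rho\in L^{\Theta^*}$ such that $\int\rho\cdot D\zeta=0$ for every $\zeta\in\mathcal W$ that is Lipschitz on each $\Omega_i$. Clearly $V^\perp\subset\widetilde X$.

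**Lemma 9.** *There are linear functionals $\mathsf t$ on $\{\varphi\in W^{1,1}(\Omega\setminus\Gamma):D\varphi\in L^\Theta\}$ and $\mathsf s$ on $\widetilde X$ such that:*

1. *$|\mathsf t(\varphi)|\le2K$ if $\int\Theta(D\varphi)<\infty$, and $|\mathsf s(\rho)|\le2K$ if $\int\Theta^*(\rho)<\infty$;*
2. *$\int\rho\cdot D\varphi=-\mathsf t(\varphi)\,\mathsf s(\rho)$ whenever $\varphi\in\mathcal W$, $D\varphi\in L^\Theta$ and $\rho\in\widetilde X$.*

*Proof.* In $\Omega_1$ the field $\rho$ is integrable and divergence free. Hence $\rho=\nabla^\perp\psi$ there, with $\psi\in W^{1,1}(\Omega_1)$. Both $\varphi$ and $\psi$ are $H^1$ on $\Omega_1$ away from the origin. Let $B_r=(-r,r)^2$. Its horizontal sides lie in $T_2$ and its vertical sides lie in $T_1$.

*The functionals.* By (15),
$$\int_{T_2}\frac{|\nabla\varphi|}{r}+\int_{T_1}\frac{|\nabla\psi|}{r}<\infty.$$
The mean of $\varphi$ over the top side of $B_r$ has $r$-derivative bounded by $r^{-1}\int_{\rm top}|\nabla\varphi|$, which is integrable on $(0,1)$. So this mean has a limit $\varphi^+$ as $r\to0$. In the same way, the mean of $\varphi$ over the bottom side has a limit $\varphi^-$, and the means of $\psi$ over the right and left sides have limits $\psi^+$ and $\psi^-$. Define
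$$\mathsf t(\varphi)=\varphi^+-\varphi^-,\qquad\mathsf s(\rho)=\psi^+-\psi^-.$$

*Proof of (1).* Assume that $\int\Theta(D\varphi)$ and $\int\Theta^*(\rho)$ are both finite; either function may be taken to be zero. By (15), the function
$$I(r)=\int_{\partial B_r\cap T_2}\Big(\frac{|\nabla\varphi|}r+(|\partial_1\psi|-K\lambda)_+^2\Big)+\int_{\partial B_r\cap T_1}\Big(\frac{|\nabla\psi|}r+(|\partial_2\varphi|-K\lambda)_+^2\Big)$$
is integrable on $(0,1)$. There are therefore radii $r_n\to0$, avoiding any prescribed null set, with $r_nI(r_n)\to0$. We choose them so that $\varphi$ and $\psi$ are absolutely continuous on $\partial B_{r_n}$, with tangential derivatives given by their gradients.

The variation of $\varphi$ on the horizontal sides is at most $r_nI(r_n)$. So $\varphi\to\varphi^\pm$ uniformly on these sides. Likewise, $\psi\to\psi^\pm$ uniformly on the vertical sides.

By the Cauchy–Schwarz inequality, the variation of $\varphi$ on each vertical side, and of $\psi$ on each horizontal side, is at most
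$$2r_nK\lambda(r_n)+\big(2r_nI(r_n)\big)^{1/2}\longrightarrow2K.$$
This proves (1).

*Proof of (2).* By scaling we may again assume that both integrals in (1) are finite. Let $\chi=\chi(r)$ be smooth, equal to $0$ near $r=0$ and to $1$ near $r=1$, and extend it by $1$ to $\Omega_2$. The function $\chi\varphi$ is an $H^1(\Omega\setminus\Gamma)$-limit of piecewise Lipschitz functions in $\mathcal W$ that vanish in a fixed neighbourhood of the origin. Hence, with $\nu$ the outer normal of $B_r$,
$$0=\int\rho\cdot D(\chi\varphi)=\int_0^1\chi'(r)\Big(\int_{S\setminus B_r}\rho\cdot D\varphi+\int_{\partial B_r}\varphi\,\rho\cdot\nu\Big)\,dr.$$
As $\chi$ is arbitrary, the bracket vanishes for a.e. $r$. We may assume that it vanishes at each $r_n$.

The function $\varphi$ is bounded on $\partial B_{r_n}$ uniformly in $n$. The vertical sides therefore contribute $O(r_nI(r_n))$ to the boundary integral. On the top side,
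$$\int_{\rm top}\varphi\,\partial_1\psi=\varphi^+\big(\psi(r_n,r_n)-\psi(-r_n,r_n)\big)+o(1)\longrightarrow\varphi^+\mathsf s(\rho).$$
The contribution of the bottom side tends to $-\varphi^-\mathsf s(\rho)$. Since $\rho\cdot D\varphi\in L^1$, letting $n\to\infty$ proves (2). ∎

We record two consequences.

First, by Lemma 9(1) and scaling, $\mathsf t(\varphi)=0$ if $D\varphi\in E^\Theta$, and $\mathsf s(\rho)=0$ if $\rho\in\widetilde X\cap E^{\Theta^*}$. By Lemma 9(2), $\widetilde X=V^\perp$.

Second, if $\operatorname{dist}(\rho,E^{\Theta^*})<1$, then $\int\Theta^*(\rho)<\infty$ by convexity. Hence $|\mathsf s(\rho)|\le2K\operatorname{dist}(\rho,E^{\Theta^*})$ on $V^\perp$. Lemmas 8 and 9 now give

$$BP=\{\varphi\in\mathcal W:D\varphi\in L^\Theta\}.\tag{16}$$

### An explicit solution

Define
$$\phi=\begin{cases}u&\text{in }\Omega_1,\\2x_2+2&\text{in }\Omega_2,\end{cases}\qquad\sigma=\begin{cases}\nabla^\perp w&\text{in }\Omega_1,\\2&\text{on }\Gamma,\\(0,2)&\text{in }\Omega_2.\end{cases}$$
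Then $\phi-\phi_0\in\mathcal W$ and $[\phi]=2$.

Since $\partial_t\gamma(x,\lambda)=\omega'$, we have $\nabla_\xi G(x,\lambda(\beta,1))=(0,\omega')$. Together with (14), this gives $\sigma=\nabla_\xi\Theta(x,D\phi)$ on $S$. In $\Omega_1$,
$$\Theta(D\phi)+\Theta^*(\sigma)=\sigma\cdot D\phi=\lambda\omega'\le r^{-3/2},$$
so $\int\Theta(D\phi)+\Theta^*(\sigma)<\infty$.

We have $w=\pm2$ on the vertical sides of $\Omega_1$ and $w=2x_1$ on $\Gamma$. Integration by parts gives $\sigma\in\widetilde X=V^\perp$. Directly from the definitions, $\mathsf t(\phi)=\mathsf s(\sigma)=2$ and $\mathsf t(\phi_0)=0$. By Lemma 9, $(\phi,\sigma)$ satisfies (2)–(4), with

$$\int\sigma\cdot D(\phi-\phi_0)=-4.\tag{17}$$

By (16), $\phi\in\phi_0+BP$.

**The case $K=1$.** Let $\phi'$ be any weak solution, with flux $\sigma'$. By Hölder's inequality,
$$\Theta(D\phi')+\Theta^*(\sigma')=\sigma'\cdot D\phi'\in L^1.$$
So $\mathsf t(\phi')\le2$ and $\mathsf s(\sigma')\le2$ by Lemma 9(1). Monotonicity and Lemma 9(2) give
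$$0\le\int(\sigma-\sigma')\cdot D(\phi-\phi')=-\big(2-\mathsf t(\phi')\big)\big(2-\mathsf s(\sigma')\big)\le0.$$
Strict monotonicity yields $\phi'=\phi$. With (17), this proves Theorem 3(1).

**The case $K=2$.** Now $\Theta(2D\phi)\le Cr^{-3/2}$ in $\Omega_1$. In $T_1$ this holds because the quadratic part of $\gamma$ vanishes at $2\lambda$. In $T_2$ it follows from $G^*\le C|\xi|^3$.

Young's inequality gives $F(\xi,0)\le\Theta(\xi)$, so $(2D\phi,0)$ is tame. By Lemma 5(3), so is
$$l=(2D(\phi-\phi_0),0).$$
By (3), the set $(V\times Y)\cup\{l\}$ is dissipative. Extend it to a maximal dissipative set $\mathcal M$. The proof of Theorem 1 provides an $\mathcal M$-solution $(\phi',\sigma')$, and $\phi'\in\phi_0+BP$ by (16).

For the explicit solution, the pair $m=(D(\phi-\phi_0),\sigma)$ satisfies $Q(m-l)=4>0$ by (17). Hence $m\notin\mathcal M$, and so $\phi'\ne\phi$. This proves Theorem 3(2). ∎

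## 6. Remarks

The existence proof uses the differential structure only through the closedness of $D\mathcal W$ in $L^1$. It therefore applies to any closed subspace of $L^1$ in place of $D\mathcal W$.

The class $\mathcal M$ comes from Zorn's lemma and is not canonical, and I make no claim about the convergence of Galerkin schemes. Condition (G3) is used only in Lemma 4(3). It is automatic in the setting of [1], but I do not know whether it can be omitted from Theorem 1.
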